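\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\DeclareMathOperator{\asdim}{asdim}
\DeclareMathOperator{\rise}{rise}
\def\NN{{\mathbb N}}
\def\ZZ{{\mathbb Z}}
\def\T{{\mathcal T}}
\numberwithin{equation}{section}

\title{Zero-Dimensional Subspaces and Dimension Raising}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ and $Y$ be metric spaces and let $f\colon X\to Y$ be coarse, coarsely surjective, and coarsely $n$-to-$1$. We show that $\asdim(Y)\leq\asdim(X)+\rise(f)$, where $\rise(f)$ is the largest asymptotic dimension of a subset of $Y$ whose neighborhoods have zero-dimensional preimages. This constant is at most $n-1$, and for each individual $f$ it is the least constant that works over all subsets of $Y$. The inequality also holds for a class of maps of unbounded multiplicity. We deduce that in the known bound $\asdim(X)+n-1$ one may replace $n$ by the number of distinct multiplicities of $f$. Furthermore we obtain the additive bound for the Assouad--Nagata dimension and answer a question of Austin and Virk on coarsely open maps.
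\end{abstract}

\section{Introduction}

Asymptotic dimension is the large scale counterpart of covering dimension, and much of its use in geometric group theory rests on theorems that control its behavior under maps. The models for these are the two mapping theorems of Hurewicz.

The dimension lowering theorem was brought to the coarse category by Bell and Dranishnikov \cite{BD}. In the form given by Brodskiy, Dydak, Levin, and Mitra \cite{BDLM} it reads $\asdim(X)\leq\asdim(Y)+\asdim(f)$, where $\asdim(f)$ is the supremum of the dimensions of those subsets of $X$ whose image is zero-dimensional. Thus the loss of dimension under a map is controlled by what happens over zero-dimensional sets.

The dimension raising theorem has so far had a different shape. Miyata and Virk \cite{MV} called a map coarsely $n$-to-$1$ if preimages of sets of a given diameter split into $n$ uniformly bounded pieces, and proved the estimate $\asdim(Y)\leq n(\asdim(X)+1)-1$ for such maps. Austin and Virk obtained the additive bound for proper spaces by passing to the Higson corona. Dydak later extended it to general large scale spaces.

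\begin{Theorem}[\cite{AV}; Theorem 16.5 of \cite{Dy}]\label{Known}
Let $X$ and $Y$ be metric spaces and let $f\colon X\to Y$ be coarse, coarsely surjective, and coarsely $n$-to-$1$. Then
$$\asdim(Y)\leq\asdim(X)+n-1.$$
\end{Theorem}

The constant $n-1$ is attained by some maps, but it can be far from the truth for a given one. For instance, quotients by finite groups \cite{KA}, and more generally coarsely open coarsely $n$-to-$1$ maps \cite{AV}, do not raise the dimension at all. The aim of this paper is to determine the correct constant for every map. For $B\subset Y$ let $N(B,R)$ be the $R$-neighborhood of $B$, and put
$$
\asdim_f(B)=\sup_{R}\,\asdim\big(f^{-1}(N(B,R))\big),\qquad
\rise(f)=\sup\{\asdim(B)\mid \asdim_f(B)=0\}.
$$
The second number is dual to $\asdim(f)$. Our main result holds for \emph{finite-sheeted} maps (Definition \ref{DefSheeted}). These include the coarsely $n$-to-$1$ maps for every $n$, as well as maps that are not coarsely $n$-to-$1$ for any $n$.

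\begin{Theorem}\label{Main}
Let $X$ and $Y$ be metric spaces and let $f\colon X\to Y$ be coarse and finite-sheeted. Then
$$\asdim(Y)\leq\asdim(X)+\rise(f).$$
More generally, $\asdim_f(B)\leq\asdim(B)\leq\asdim_f(B)+\rise(f)$ for every $B\subset Y$.
\end{Theorem}

By its definition, $\rise(f)$ cannot be replaced by a smaller number in the last inequality, for any $f$. So the largest gain of dimension over subsets of $Y$ already occurs over a subset with zero-dimensional preimage, where it is much easier to estimate. In this way we get the following sharpening of Theorem \ref{Known}. The multiplicities of a coarsely surjective coarsely $n$-to-$1$ map are the numbers of sheets seen along sequences tending to infinity (Definition \ref{DefMult}). They form a subset of $\{1,\ldots,n\}$.

\begin{Theorem}\label{MainMult}
Let $f\colon X\to Y$ be coarse, coarsely surjective, and coarsely $n$-to-$1$. If $f$ has at most $k$ distinct multiplicities, where $k\geq 1$, then
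$$\asdim(Y)\leq\asdim(X)+k-1.$$
\end{Theorem}

We also show that coarsely open, coarsely surjective, coarsely finite-to-$1$ maps preserve the asymptotic dimension, which answers the question at the end of \cite{AV}. A rescaling argument then replaces the multiplicative bound of \cite[Theorem 1.6]{MV} for the asymptotic Assouad--Nagata dimension by the additive one.

The closest topological antecedent of Theorem \ref{Main} that we know is due to Keesling \cite{Ke}: if a closed map of metric spaces raises the dimension of some closed set, then it raises the dimension of a closed zero-dimensional set. That statement does not measure the amount of raising. The topological version of Theorem \ref{MainMult} goes back to Hurewicz, and is proved in \cite{Ke} for general metric spaces.

Our proof is combinatorial and uses neither compactifications nor Theorem \ref{Known}. We show that if $\asdim(X)\leq m$, then at every scale $X$ can be colored with $m+1$ colors so that all color classes but one still have uniformly bounded components after being mapped to $Y$ (Theorem \ref{Decomposition}). The colors are split off one at a time. This plan was suggested by Toru\'nczyk's method of lowering the dimension of fibers by removing a zero-dimensional set \cite{To}.

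Some finiteness assumption on $f$ is necessary: Theorem \ref{Main} fails for coarsely light maps (Example \ref{ExLight}). We have not been able to decide whether it holds for all coarsely finite-to-$1$ maps.

\section{Preliminary Definitions}

We allow a metric to take the value $\infty$ and to vanish on pairs of distinct points. In a disjoint union, different summands are at infinite distance. We write $N(y,R)$ for the closed ball and put $N(A,R)=\bigcup_{y\in A}N(y,R)$. A set is \textbf{bounded} if it is a finite union of sets of finite diameter; for ordinary metrics this is the usual notion. A set is \textbf{$S$-separated} if its points are pairwise more than $S$ apart. Scales and bounds are taken from $\NN=\{1,2,\ldots\}$ unless stated otherwise.

\begin{Definition}
An \textbf{$r$-chain} is a finite sequence whose consecutive terms are at most $r$ apart. The \textbf{$r$-components} of a set $A$ are the classes of points joined by $r$-chains in $A$. For $m\geq 0$ we write:
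\begin{enumerate}
\item $\dim_{r,D}A\leq m$ if $A=A_0\cup\ldots\cup A_m$, where all $r$-components of all $A_i$ have diameter at most $D$;
\item $\dim_r A\leq m$ if $\dim_{r,D}A\leq m$ for some $D$;
\item $\asdim(A)\leq m$ if $\dim_r A\leq m$ for every $r$.
\end{enumerate}
We refer to the sets $A_i$ as \textbf{colors}. The empty set is given dimension $0$.
\end{Definition}

\begin{Definition}
A map $f\colon X\to Y$ is:
\begin{enumerate}
\item \textbf{coarse} if for each $R$ there is $S$ such that $d(x,x')\leq R$ implies $d(f(x),f(x'))\leq S$;
\item \textbf{coarsely surjective} if $Y=N(f(X),R)$ for some $R$;
\item \textbf{coarsely finite-to-$1$} if for each $R$ there are $n$ and $S$ such that the preimage of any set of diameter at most $R$ is covered by $n$ sets of diameter at most $S$;
\item \textbf{coarsely $n$-to-$1$} if (3) holds with the same $n$ for all $R$.
\end{enumerate}
For $y\in Y$ and $R\geq 0$ we abbreviate $F_R(y)=f^{-1}(N(y,R))$.
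\end{Definition}

We do not require coarse maps to be proper. Under a coarsely finite-to-$1$ map, preimages of bounded sets are automatically bounded.

\begin{Definition}\label{DefSheeted}
A sequence $(R_1,\ldots,R_k)$ in $\NN$ is \textbf{realized} by $f\colon X\to Y$ if for every $S$ there are points $x_0,\ldots,x_k\in X$, pairwise more than $S$ apart, such that
$$d(f(x_0),f(x_i))\leq R_i\quad\text{for } i=1,\ldots,k.$$
The realized sequences, together with the empty one, form a tree $\T(f)$. The map $f$ is \textbf{finite-sheeted} if this tree has no infinite branch, i.e., if every infinite sequence $R_1,R_2,\ldots$ has an initial segment that is not realized. In this case the \textbf{rank} of $f$ is the ordinal rank of the well-founded tree $\T(f)$.
\end{Definition}

\begin{Proposition}\label{Classes}
Coarsely $n$-to-$1$ maps are finite-sheeted. Finite-sheeted maps are coarsely finite-to-$1$.
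\end{Proposition}

\begin{proof}
A coarsely $n$-to-$1$ map realizes no sequence of length $n$, by the pigeonhole principle. If $f$ is finite-sheeted, then for each $R$ a constant sequence $(R,\ldots,R)$ of some length $k$ is not realized, as witnessed by some $S$. In the preimage of a set of diameter at most $R$, a maximal $S$-separated subset then has at most $k$ points. The $S$-balls around these points cover the preimage.
\end{proof}

For coarsely $n$-to-$1$ maps, the induction on rank in Section \ref{SecSheets} is simply an induction on $n$. The following example shows that the class of finite-sheeted maps is larger.

\begin{Example}
Let $Y$ be the disjoint union of the subspaces $\ZZ\times\{n,2n,\ldots,n^2\}$ of $\ZZ^2$, $n\in\NN$. Let $X$ be the disjoint union of all their horizontal lines, and let $f\colon X\to Y$ be the natural bijection. If $(R_1,\ldots,R_k)$ is realized, then for large $S$ the points $x_i$ lie on distinct lines of one summand, say the $n$-th. Hence $k<n\leq R_1$, so $f$ is finite-sheeted. It is not coarsely $n$-to-$1$ for any $n$.
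\end{Example}

\section{Dimension at a Fixed Scale}

In this section we collect three standard tools. We will also use the immediate fact that
\begin{equation}\label{Nbhd}
\dim_{r+2R,D}A\leq m\quad\text{implies}\quad\dim_{r,D+2R}N(A,R)\leq m.
\end{equation}
The first tool is the quantitative finite union theorem (compare \cite{BDLM}).

\begin{Lemma}\label{Union}
If $\dim_{r,E}A\leq m$ and $\dim_{s,D}A'\leq m$ with $s\geq E+2r$, then
$$\dim_{r,\,D+2E+2r}(A\cup A')\leq m.$$
\end{Lemma}

\begin{proof}
Use the colors $A_i\cup A_i'$ and consider an $r$-chain in one of them. Each run of consecutive terms outside $A'_i$ has diameter at most $E$. Therefore the terms in $A_i'$ form an $s$-chain, whose ends are at most $D$ apart. The initial and final runs each add at most $E+r$.
\end{proof}

We record two consequences.
\begin{itemize}
\item[(U1)] Adding a bounded set to $A$ preserves the condition $\dim_r A\leq m$, since bounded sets have asymptotic dimension $0$.
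\item[(U2)] If $\dim_r A\leq m$, then for all sufficiently large $s$, every $A'$ with $\dim_s A'\leq m$ satisfies $\dim_r(A\cup A')\leq m$.
\end{itemize}

The second tool is the compactness argument of de Bruijn and Erd\H{o}s \cite{BE}.

\begin{Lemma}\label{Diagonal}
Suppose $B_1\supset B_2\supset\ldots$ and $\dim_r B_l\leq k$ fails for every $l$. Then there exists $B'\subset B_1$ such that $\asdim(B')>k$ and $B'\setminus B_l$ is finite for every $l$.
\end{Lemma}

\begin{proof}
The condition $\dim_{r,D}A\leq k$ asks for a map $A\to\{0,\ldots,k\}$ that is not constant on any $r$-chain with ends more than $D$ apart. By compactness of $\{0,\ldots,k\}^A$, it holds once it holds for all finite subsets of $A$. So there are finite sets $E_l\subset B_l$ for which $\dim_{r,l}E_l\leq k$ fails. Take $B'=\bigcup_l E_l$.
\end{proof}

The third tool says that coarsely finite-to-$1$ maps do not lower the dimension (compare \cite{DV}).

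\begin{Lemma}\label{Light}
Let $f\colon X\to Y$ be coarsely finite-to-$1$ and suppose it sends $r$-chains to $r'$-chains. For each $D$ there is $D'$ such that, for all $B\subset Y$,
$$\dim_{r',D}B\leq m\quad\text{implies}\quad\dim_{r,D'}f^{-1}(B)\leq m.$$
\end{Lemma}

\begin{proof}
Pull back the colors. An $r$-component of a new color maps into a set of diameter at most $D$. It is therefore covered by $n$ sets of diameter at most $S$, where $n$ and $S$ depend only on $D$. Its diameter is then at most $n(S+r)$.
\end{proof}

\section{The geometry of finite-sheeted maps}\label{SecSheets}

In this section we show that one dimension of $X$ can be removed by deleting a set whose image is zero-dimensional at a given scale (Proposition \ref{Cut}). It is convenient to place both metrics on one set.

\begin{Definition}
A \textbf{bimetric space} is a set $X$ with two metrics $\delta\leq d$. We write $\T(X)$ for the tree of the identity map $(X,d)\to(X,\delta)$, and apply the terms finite-sheeted and rank to $X$ accordingly. Distances and dimensions refer to $d$ unless they are marked with $\delta$.
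\end{Definition}

\subsection{Truncated unions}

The following device turns estimates valid on longer and longer ranges of scales into estimates valid at all scales.

\begin{Definition}
Let $\{X_a\}$ be a family of subsets of a bimetric space $X$ and let $T_a\in\NN$. The \textbf{truncated union} $\widehat X$ is the disjoint union of the sets $X_a$, where $X_a$ carries the metrics $\min(d,T_a)$ and $\min(\delta,T_a)$.
\end{Definition}

\begin{Lemma}\label{Trunc}
\hfill
\begin{enumerate}
\item Suppose that for each $s$ there is $D$ such that $\dim_{s,D}X_a\leq m$ in $X$ whenever $T_a>s$. Then $\asdim(\widehat X)\leq m$.
\item If $T_a>\max(s,D)$, then for $A\subset X_a$ the conditions $\dim_{s,D}A\leq m$ and $\dim^\delta_{s,D}A\leq m$ have the same meaning in $\widehat X$ as in $X$.
\item If $(R_1,\ldots,R_k)\in\T(\widehat X)$ and $k\geq 1$, then for each $S$ there are an index $a$ with $T_a>S$ and points $x_0,\ldots,x_k\in X_a$ such that $d(x_i,x_j)>S$ for $i\neq j$ and $\delta(x_0,x_i)\leq R_i$ in $X$. In particular $\T(\widehat X)\subset\T(X)$.
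\end{enumerate}
\end{Lemma}

\begin{proof}
Truncation at $T_a$ does not affect whether a distance is at most $s$ when $s<T_a$. This gives (2). It also gives (1), because the summands with $T_a\leq s$ have diameter at most $s$.

For (3) we may assume $S>\max R_i$. Take points of $\widehat X$ as in Definition \ref{DefSheeted}. They lie in one summand $X_a$, and $T_a>S$ because they are more than $S$ apart. Since $R_i<T_a$, the required inequalities hold before truncation.
\end{proof}

\subsection{Separating the sheets}

The next lemma is a variant of the usual coloring of a nerve by barycentric subdivision (compare \cite[Section 2]{DV}). What matters is that the scales $s_i$ are prescribed before the number of colors is known.

\begin{Lemma}\label{Coloring}
Let $X$ be a finite-sheeted bimetric space and let $s_1\leq s_2\leq\ldots$. There exist $p$ and $T_0$ with the following property. Suppose $C\subset X$ is partitioned into blocks so that points of different blocks are more than $T_0$ apart. Then $C=V_1\cup\ldots\cup V_p$, where any $x,x'\in V_i$ with $\delta(x,x')\leq s_i$ lie in the same block.
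\end{Lemma}

\begin{proof}
Put $R_0=0$ and $R_k=R_{k-1}+s_{k^2}$. Choose $n$ such that $(R_1,\ldots,R_n)$ is not realized, and let $T_0$ be a value of $S$ that witnesses this. Put $p=n(n+1)/2$ and fix a linear order on the blocks.

For $x\in C$ let $I_k(x)$ be the set of blocks containing a point at $\delta$-distance at most $R_k$ from $x$. Suppose $|I_k(x)|\geq k+1$ for $k=1,\ldots,n$. Starting with $x_0=x$, we could then successively choose points $x_k$ in new blocks with $\delta(x_0,x_k)\leq R_k$. This contradicts the choice of $T_0$.

Hence there is a least $k\in\{1,\ldots,n\}$ with $|I_k(x)|\leq k$. We have $|I_{k-1}(x)|\geq k$, by minimality if $k>1$, and because $I_0(x)$ contains the block of $x$ if $k=1$. So $I_{k-1}(x)=I_k(x)$, and this set has exactly $k$ elements. Let $j\in\{1,\ldots,k\}$ be the position of the block of $x$ in it. Assign $x$ to $V_i$, where $i=k(k-1)/2+j$. Note that $i$ determines $k$ and $j$, and that $i\leq k^2$.

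If $x,x'\in V_i$ and $\delta(x,x')\leq s_i\leq s_{k^2}$, then $I_{k-1}(x)\subset I_k(x')$. Both sets have $k$ elements, so they coincide. Their $j$-th element is the block of $x$ and also the block of $x'$.
\end{proof}

\subsection{Removing one dimension}

\begin{Proposition}\label{Cut}
Let $X$ be a finite-sheeted bimetric space with $\asdim(X)\leq m$, where $m\geq 1$. For each $r$ there exists $A\subset X$ such that
$$\dim_r^\delta A\leq 0\quad\text{and}\quad\dim_r(X\setminus A)\leq m-1.$$
\end{Proposition}

\begin{proof}
We fix $m$ and use induction on the rank of $X$, for all $r$ simultaneously.

Fix $r$. For each $T\in\NN$, taking one color at scale $T$ gives a set $W^T\subset X$ with
$$\dim_T W^T\leq 0\quad\text{and}\quad\dim_T(X\setminus W^T)\leq m-1.$$
Call the $T$-components of $W^T$ \emph{blocks}. Say that $x,x'\in W^T$ \emph{clash} if they lie in different blocks and $\delta(x,x')\leq r$. If $A\subset W^T$ contains no clashing pair, then each $r$-component of $A$ with respect to $\delta$ lies in one block. As $\delta\leq d$, this gives $\dim_r^\delta A\leq 0$. So it suffices to find, for some $T$, a set $A\subset W^T$ with no clashing pair and with $\dim_r(X\setminus A)\leq m-1$.

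If the one-term sequence $(r)$ is not realized, then there are no clashes for large $T$, and $A=W^T$ works. This covers the case of rank $0$. From now on assume $(r)\in\T(X)$.

\smallskip
\emph{Step 1: the inductive hypothesis.}
Let $C^T$ be the set of points of $W^T$ that clash with some point. Let $\widehat X$ be the truncated union of the sets $C^T\cap\beta$, over all $T\in\NN$ and all blocks $\beta$ of $W^T$, where $C^T\cap\beta$ is truncated at $T$. By Lemma \ref{Trunc}(1), $\asdim(\widehat X)\leq m$. We claim that
$$(R_1,\ldots,R_k)\in\T(\widehat X)\quad\text{implies}\quad(r,R_1,\ldots,R_k)\in\T(X).$$
For $k=0$ this is our assumption. For $k\geq 1$ and given $S$, take $x_0,\ldots,x_k\in C^T\cap\beta$ with $T>S$ as in Lemma \ref{Trunc}(3). The point $x_0$ clashes with a point $x'$ of another block, and $d(x',x_i)>T>S$ for all $i$. The points $x_0,x',x_1,\ldots,x_k$ prove the claim.

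It follows that $\widehat X$ is finite-sheeted and has smaller rank than $X$. Apply the proposition to $\widehat X$ at a scale $s$, and let $D(s)\geq s$ be a bound valid in both conclusions. By Lemma \ref{Trunc}(2), for every $T>D(s)$ we obtain a set $A^T_s\subset C^T$ such that:
\begin{itemize}
\item[(a)] $\dim^\delta_{s,D(s)}(A^T_s\cap\beta)\leq 0$ for each block $\beta$ of $W^T$;
\item[(b)] $\dim_{s,D(s)}(C^T\setminus A^T_s)\leq m-1$.
\end{itemize}
In (b) we used that different blocks are more than $T>s$ apart. The bound $D(s)$ does not depend on $T$.

\smallskip
\emph{Step 2: the choice of scales.}
Put $E_0=0$. Given $E_{i-1}$, put
$$r_i=E_{i-1}+2r,\qquad s_i=r_i+2r.$$
By Proposition \ref{Classes} and Lemma \ref{Light} there is $D_i\geq D(s_i)$ such that, for all $Q\subset X$,
\begin{equation}\label{Di}
\dim^\delta_{r_i,\,D(s_i)+2r}Q\leq 0\quad\text{implies}\quad\dim_{r_i,D_i}Q\leq 0.
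\end{equation}
Put $E_i=D_i+2E_{i-1}+2r$. Let $p$ and $T_0$ be given by Lemma \ref{Coloring} for the sequence $(s_i)$. Now fix
$$T>\max(T_0,\,E_p+2r).$$
Then $T>D(s_i)\geq s_i$ for all $i\leq p$. We drop the superscript $T$ from the notation.

By Lemma \ref{Coloring}, $C=V_1\cup\ldots\cup V_p$, where points of $V_i$ at $\delta$-distance at most $s_i$ share a block. Define
\begin{align*}
K_i&=V_i\cap A_{s_i},\\
Q_i&=\{x\in W\mid x\text{ clashes with a point of }K_i\},\\
Z_i&=(V_i\setminus K_i)\cup Q_i.
\end{align*}

\emph{Step 3: $\dim_{r_i,D_i}Z_i\leq m-1$.}
By (b) this estimate holds for $V_i\setminus K_i$.

An $s_i$-chain in $K_i$ with respect to $\delta$ stays in one block, so (a) gives $\dim^\delta_{s_i,D(s_i)}K_i\leq 0$. The set $Q_i$ lies in the $r$-neighborhood of $K_i$ with respect to $\delta$. Hence $\dim_{r_i,D_i}Q_i\leq 0$ by \eqref{Nbhd} and \eqref{Di}.

Next, $d(q,v)>r_i$ for all $q\in Q_i$ and $v\in V_i$. Indeed, suppose $d(q,v)\leq r_i$. Then $q$ and $v$ share a block, since $r_i<T$. The point $q$ clashes with some $x\in K_i\subset V_i$, and $\delta(x,v)\leq r+r_i\leq s_i$. So $x$ and $v$ share a block too, contradicting the fact that $q$ and $x$ clash.

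We may therefore add $Q_i$ to one of the $m\geq 1$ colors of $V_i\setminus K_i$ without joining any $r_i$-components. This proves the estimate.

\smallskip
\emph{Step 4: conclusion.}
Put $Z=Z_1\cup\ldots\cup Z_p$ and $A=W\setminus Z$. By Step 3, Lemma \ref{Union}, and induction on $i$,
$$\dim_{r,E_i}(Z_1\cup\ldots\cup Z_i)\leq m-1.$$
Since $T>E_p+2r$, one more application of Lemma \ref{Union} shows that $X\setminus A=Z\cup(X\setminus W)$ satisfies $\dim_r(X\setminus A)\leq m-1$.

Finally, suppose $x\in A$ clashes with $x'\in W$. Then $x\in C$, so $x\in V_i$ for some $i$. As $x\notin Z_i$, we have $x\in K_i$, and hence $x'\in Q_i\subset Z$. Thus $A$ contains no clashing pair.
\end{proof}

\section{Main Results}

All our applications rest on the following decomposition theorem.

\begin{Theorem}\label{Decomposition}
Let $f\colon X\to Y$ be coarse and finite-sheeted, and suppose $\asdim(X)\leq m$. For each $r$ there is a decomposition $X=X_0\cup\ldots\cup X_m$ such that
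$$\dim_r X_0\leq 0\quad\text{and}\quad\dim_r f(X_i)\leq 0\ \text{ for } i=1,\ldots,m.$$
\end{Theorem}

\begin{proof}
Put $\delta(x,x')=d_Y(f(x),f(x'))$ and $d=\max(d_X,\delta)$. Since $f$ is coarse, the identity is a coarse equivalence between $(X,d_X)$ and $(X,d)$. So $(X,d,\delta)$ is a finite-sheeted bimetric space of asymptotic dimension at most $m$. It suffices to show that, for each $r$, every such bimetric space has a decomposition with $\dim_r X_0\leq 0$ and $\dim^\delta_r X_i\leq 0$ for $i\geq 1$. We use induction on $m$. The case $m=0$ is trivial.

Let $m\geq 1$ and fix $r$. By Proposition \ref{Cut} and (U2) we may successively choose scales $t_j\geq\max(j,r)$ and sets $A_j\subset X$ such that
$$\dim_{t_j}(X\setminus A_j)\leq m-1\quad\text{and}\quad\dim^\delta_r U_j\leq 0,\quad\text{where } U_j=A_1\cup\ldots\cup A_j.$$
Let $\widehat X$ be the truncated union of the sets $X\setminus U_j$, the $j$-th being truncated at $j$. It is finite-sheeted by Lemma \ref{Trunc}(3). For $j>s$ we have $X\setminus U_j\subset X\setminus A_s$, so $\asdim(\widehat X)\leq m-1$ by Lemma \ref{Trunc}(1).

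By induction $\widehat X$ has a decomposition of the required kind into $m$ sets, with some bound $D$. Restrict it to a summand with $j>\max(r,D)$. By Lemma \ref{Trunc}(2) we get suitable sets $X_0,\ldots,X_{m-1}$ covering $X\setminus U_j$. Put $X_m=U_j$.
\end{proof}

\subsection{Dimension raising theorem for finite-sheeted maps}

\begin{proof}[Proof of Theorem \ref{Main}]
Let $B\subset Y$. The inequality $\asdim_f(B)\leq\asdim(B)$ follows from \eqref{Nbhd}, Proposition \ref{Classes}, and Lemma \ref{Light}. For the upper bound we may assume that $m=\asdim_f(B)$ and $k=\rise(f)$ are finite. Fix $r$. We will show that $\dim_r B\leq m+k$.

For $l=1,2,\ldots$ apply Theorem \ref{Decomposition} to the restriction of $f$ to $f^{-1}(N(B,l))$, at a scale $t_l+2l$. This gives sets $X^l_0,\ldots,X^l_m$. By \eqref{Nbhd} the sets
$$P^l_i=N(f(X^l_i),l),\qquad i=1,\ldots,m,$$
satisfy $\dim_{t_l}P^l_i\leq 0$. By (U2) we can choose the numbers $t_l\geq r$ successively so that
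$$U^l_i=P^1_i\cup\ldots\cup P^l_i\quad\text{satisfies}\quad\dim_r U^l_i\leq 0$$
for all $l$ and all $i=1,\ldots,m$. The sets $B_l=B\setminus(U^l_1\cup\ldots\cup U^l_m)$ decrease with $l$. Since $B_l$ misses each $P^l_i$, we have
\begin{equation}\label{Rest}
f^{-1}(N(B_l,l))\subset X^l_0,\qquad\text{and}\qquad\dim_l X^l_0\leq 0.
\end{equation}

If $\dim_r B_l\leq k$ for some $l$, then the $k+1$ colors of $B_l$ and the $m$ sets $U^l_i$ show that $\dim_r B\leq m+k$.

Suppose there is no such $l$. Lemma \ref{Diagonal} gives $B'\subset B$ with $\asdim(B')>k$ and with all the sets $B'\setminus B_l$ finite. Given $R$ and $s$, take $l\geq\max(R,s)$. By \eqref{Rest},
$$f^{-1}(N(B',R))\subset X^l_0\cup f^{-1}(N(B'\setminus B_l,R)).$$
The last set is bounded, because $f$ is coarsely finite-to-$1$. So $\dim_s f^{-1}(N(B',R))\leq 0$ by (U1). Hence $\asdim_f(B')=0$, which contradicts $\asdim(B')>\rise(f)$.

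Taking $B=Y$ gives the first assertion of the theorem.
\end{proof}

All our estimates of $\rise(f)$ come from the following observation.

\begin{Lemma}\label{Stable}
Let $f\colon X\to Y$ be coarse and let $P\subset Y$ satisfy $\asdim_f(P)=0$. Suppose there are $R\geq 0$, $t$, and $S$ such that
$$\emptyset\neq F_{R+t}(y)\subset N(F_R(y),S)\quad\text{for all } y\in P.$$
Then $\dim_t P\leq 0$.
\end{Lemma}

\begin{proof}
The $S$-components of $f^{-1}(N(P,R+t))$ are uniformly bounded. For $y\in P$ let $I(y)$ be the set of those that meet $F_R(y)$. It is nonempty. If $y,y'\in P$ and $d(y,y')\leq t$, then
$$F_R(y')\subset F_{R+t}(y)\subset N(F_R(y),S),$$
so $I(y')\subset I(y)$. By symmetry $I$ is constant on $t$-components of $P$. Each $t$-component of $P$ therefore lies in $N(f(V),R)$ for a single $S$-component $V$, and these sets are uniformly bounded.
\end{proof}

\subsection{Dimension raising theorem in terms of multiplicities}

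\begin{Definition}\label{DefMult}
Given $f\colon X\to Y$, let $\mu_{R,S}(y)\in\{0,1,\ldots,\infty\}$ be the supremum of the sizes of finite $S$-separated subsets of $F_R(y)$. A sequence $(y_i)$ in $Y$ \textbf{tends to infinity} if it eventually leaves every bounded set. It has \textbf{multiplicity} $q$ if $\lim_i\mu_{R,S}(y_i)$ exists for all $R,S\in\NN$ and
$$\sup_R\,\inf_S\,\lim_i\,\mu_{R,S}(y_i)=q.$$
For $B\subset Y$ let $M(B)$ be the set of multiplicities of sequences in $B$ that tend to infinity. The \textbf{multiplicities of $f$} are the elements of $M(Y)$.
\end{Definition}

By a diagonal argument, every sequence has a subsequence that has a multiplicity. Given unbounded sets $H_1,H_2,\ldots$, one can choose $y_i\in H_i$ tending to infinity, by requiring $d(y_i,y_j)>i$ for $j<i$. If $f$ is coarsely surjective and coarsely $n$-to-$1$, then $M(Y)\subset\{1,\ldots,n\}$.

\begin{Proposition}\label{RiseMult}
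Let $f\colon X\to Y$ be coarse, coarsely surjective, and coarsely $n$-to-$1$. If $|M(Y)|\leq k$, where $k\geq 1$, then $\rise(f)\leq k-1$. In particular $\rise(f)\leq n-1$.
\end{Proposition}

\begin{proof}
We show by induction on $k$ that $\asdim_f(B)=0$ and $|M(B)|\leq k$ imply $\asdim(B)\leq k-1$. We may assume that $B$ is unbounded. Put $q=\max M(B)\geq 1$.

For all $R$ and $t$ there is $S=S(R,t)$ such that the set
$$H=\{y\in B\mid\mu_{R+t,S}(y)>q\}$$
is bounded. Otherwise we could choose $y_i\in B$ tending to infinity with $\mu_{R+t,i}(y_i)>q$, and a subsequence would have multiplicity greater than $q$. With this $S$ define
$$P(R,t)=\{y\in B\mid\mu_{R,S}(y)\geq q\}.$$
For $y\in P(R,t)\setminus H$, an $S$-separated $q$-point subset of $F_R(y)$ is a maximal $S$-separated subset of $F_{R+t}(y)$. Hence $\emptyset\neq F_{R+t}(y)\subset N(F_R(y),S)$. By Lemma \ref{Stable} and (U1), $\dim_t P(R,t)\leq 0$.

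Fix $r$. By (U2) choose $t_1,t_2,\ldots$ so that each set $U_l=P(1,t_1)\cup\ldots\cup P(l,t_l)$ satisfies $\dim_r U_l\leq 0$. Put $B_l=B\setminus U_l$. On $B_R$ we have $\mu_{R,S(R,t_R)}<q$. Consequently
\begin{equation}\label{Lower}
\text{a sequence that is eventually in each $B_l$ cannot have multiplicity $q$.}
\end{equation}

If $k=1$, then $M(B)=\{q\}$, so \eqref{Lower} forces some $B_l$ to be bounded. Then $\dim_r B\leq 0$ by (U1).

If $k\geq 2$, it suffices to find $l$ with $\dim_r B_l\leq k-2$. If there is none, Lemma \ref{Diagonal} gives $B'\subset B$ with $\asdim(B')>k-2$ and with all the sets $B'\setminus B_l$ finite. By \eqref{Lower}, $M(B')\subset M(B)\setminus\{q\}$. This contradicts the inductive hypothesis.
\end{proof}

Theorem \ref{MainMult} follows from Theorem \ref{Main} and Proposition \ref{RiseMult}. Its case $k=n$ is Theorem \ref{Known}.

\begin{Example}
Let $c\colon C\to\NN$ be a coarse, coarsely $2$-to-$1$ surjection with $\asdim(C)=0$, such as the map from the coarse Cantor set in \cite{MV,AV}. Let $X$ be the disjoint union of $n$ copies of $C\times\ZZ^m$, each mapped onto $Y=\NN\times\ZZ^m$ by $c\times\mathrm{id}$. The multiplicities are $n$ and $2n$. Theorem \ref{Known} gives $\asdim(Y)\leq m+2n-1$, whereas Theorem \ref{MainMult} gives the true value $m+1$.
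\end{Example}

\subsection{Dimension preserving theorem for coarsely open coarsely finite-to-$1$ maps}

The following is a reformulation of a notion of Zhang \cite{Zh}.

\begin{Definition}
A coarse, coarsely surjective map $f\colon X\to Y$ is a \textbf{coarse quotient} if there is $K\geq 0$ such that for each $R$ there is $S$ with $F_R(y)\subset N(F_K(y),S)$ for all $y\in Y$.
\end{Definition}

\begin{Theorem}\label{Quotient}
If $f\colon X\to Y$ is a coarsely finite-to-$1$ coarse quotient, then
$$\asdim(Y)=\asdim(X).$$
\end{Theorem}

\begin{proof}
There are $n$ and $S_0$ such that every $F_K(y)$ is covered by $n$ sets of diameter at most $S_0$. Then every $F_R(y)$ is covered by $n$ sets of diameter at most $S_0+2S$, so $f$ is coarsely $n$-to-$1$. (Braga \cite{Br} made this observation for uniformly finite-to-one maps.) By coarse surjectivity, $F_{K+t}(y)\neq\emptyset$ for all $y$ once $t$ is large. Lemma \ref{Stable} with $R=K$ gives $\rise(f)=0$, and Theorem \ref{Main} applies.
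\end{proof}

We recall the definition of coarse openness from \cite{AV}. Let $X$ and $Y$ be proper metric spaces in the ordinary sense, and write $|x|$ for the distance to a basepoint. For a nondecreasing unbounded function $\theta\colon[0,\infty)\to[0,\infty)$ put $N(A,\theta)=\bigcup_{x\in A}N(x,\theta(|x|))$. A map $f\colon X\to Y$ is \textbf{coarsely open} if for every unbounded $A\subset X$ and every such $\theta$ there is another such function $\tilde\theta$ with $N(f(A),\tilde\theta)\subset f(N(A,\theta))$.

Austin and Virk asked whether the next statement holds for spaces of finite asymptotic dimension.

\begin{Corollary}
Let $X$ and $Y$ be proper metric spaces and let $f\colon X\to Y$ be coarse, coarsely open, coarsely surjective, and coarsely finite-to-$1$. Then $\asdim(Y)=\asdim(X)$.
\end{Corollary}

\begin{proof}
It suffices to show that $f$ is a coarse quotient. Both images and preimages of bounded sets under $f$ are bounded. Fix $R$. We claim that there is $S$ such that
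$$N(f(x),R)\subset f(N(x,S))\quad\text{whenever } |x|\geq S.$$

If not, then for each $i$ there are points $x_i$ with $|x_i|$ arbitrarily large for which some $y_i\in N(f(x_i),R)$ lies outside $f(N(x_i,i))$. Choose them successively, with $|x_i|>|x_{i-1}|+1$ and so far out that
$$y_i\notin f(N(x_j,j))\quad\text{and}\quad y_j\notin f(N(x_i,i))\quad\text{for all } j<i.$$
Let $A=\{x_1,x_2,\ldots\}$ and let $\theta(t)$ be the number of indices $i$ with $|x_i|\leq t$. Then $f(N(A,\theta))$ contains no $y_i$. On the other hand $|f(x_i)|\to\infty$, so for any $\tilde\theta$ the set $N(f(A),\tilde\theta)$ contains $y_i$ for large $i$. This contradiction proves the claim.

Choose $K$ with $Y=N(f(X),K)$, and let $x\in F_R(y)$. If $|x|\geq S$, then $x\in N(F_K(y),S)$ by the claim. If $|x|<S$, then $x$ and the nonempty set $F_K(y)$ lie in a bounded set that depends only on $R$, $S$, and $K$. After enlarging $S$ we get $F_R(y)\subset N(F_K(y),S)$ for all $y$.
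\end{proof}

\subsection{Dimension raising theorem for the Assouad--Nagata dimension}

In this subsection scales are real numbers. Let $\Lambda$ be $(0,\infty)$ or $[1,\infty)$. Write $\dim_\Lambda(X)\leq m$ if there is $c$ such that $\dim_{r,cr}X\leq m$ for all $r\in\Lambda$. The first choice of $\Lambda$ gives the Assouad--Nagata dimension, and the second gives the asymptotic Assouad--Nagata dimension.

\begin{Theorem}\label{Nagata}
Let $f\colon X\to Y$ be a map of metric spaces. Suppose there is $c$ such that for all $r\in\Lambda$:
\begin{enumerate}
\item $d(x,x')\leq r$ implies $d(f(x),f(x'))\leq cr$;
\item $Y=N(f(X),cr)$;
\item the preimage of any set of diameter at most $r$ is covered by $n$ sets of diameter at most $cr$.
\end{enumerate}
Then
$$\dim_\Lambda(X)\leq\dim_\Lambda(Y)\leq\dim_\Lambda(X)+n-1.$$
If in addition $F_r(y)\subset N(F_0(y),cr)$ for all $y\in Y$ and $r\in\Lambda$, then $\dim_\Lambda(Y)=\dim_\Lambda(X)$.
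\end{Theorem}

\begin{proof}
Let $X_\Lambda$ be the disjoint union of the spaces $(X,d/\lambda)$, $\lambda\in\Lambda$. If $\dim_{1,D}X_\Lambda\leq m$, then $\dim_{\lambda,D\lambda}X\leq m$ for all $\lambda\in\Lambda$. Conversely, if $\dim_{r,c'r}X\leq m$ for all $r\in\Lambda$, then $\dim_{R,c'R}X_\Lambda\leq m$ for all $R\geq 1$. Thus $\asdim(X_\Lambda)=\dim_\Lambda(X)$, and likewise for $Y$.

By (1)--(3) the induced map $X_\Lambda\to Y_\Lambda$ is coarse, coarsely surjective, and coarsely $n$-to-$1$. Under the additional assumption it is a coarse quotient with $K=0$. Apply Theorem \ref{Main}, Proposition \ref{RiseMult}, and Theorem \ref{Quotient}.
\end{proof}

For $\Lambda=[1,\infty)$, conditions (1)--(3) are the hypotheses of \cite[Theorem 1.6]{MV}, where the upper bound is $n(\dim_\Lambda(X)+1)-1$. The argument above uses only the case $k=n$ of Theorem \ref{MainMult}, so the new ingredient in the inequality is the rescaling. We also obtain a linearly controlled version of Kasprowski's theorem \cite{KA}.

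\begin{Corollary}
If a finite group $G$ acts by isometries on a metric space $X$, then $X$ and $G\backslash X$ have the same Assouad--Nagata dimension and the same asymptotic Assouad--Nagata dimension.
\end{Corollary}

\begin{proof}
The orbit space carries the metric $d(Gx,Gx')=\min_{g\in G}d(x,gx')$. The projection satisfies all assumptions of Theorem \ref{Nagata} with $n=|G|$ and $c=2$.
\end{proof}

\subsection{Maps that are not finite-sheeted}

Following Dydak and Weighill \cite{DW}, a coarse map is \textbf{coarsely light} if for all $r$ and $R$ the $r$-components of the sets $F_R(y)$, $y\in Y$, are uniformly bounded. The proof of Lemma \ref{Light} shows that coarse, coarsely finite-to-$1$ maps are coarsely light. The next example shows that Theorem \ref{Main} does not extend to coarsely light maps, even proper ones between spaces of bounded geometry.

\begin{Example}\label{ExLight}
Let $Y=\ZZ^q$ with the $\ell^1$ metric, where $q\geq 2$. Enumerate the simple lattice paths $(y_0,\ldots,y_\ell)$, $\ell\geq 0$, all of whose vertices have norm at least $\ell$. Parametrize them by intervals of $\NN$, placed one after another. Make the gap after the $j$-th interval larger than $j$ and larger than the diameter of the union of the first $j+1$ paths. Let $X\subset\NN$ be the union of the intervals and let $f\colon X\to Y$ be the parametrization. Then $\asdim(X)=1$ and $\asdim(Y)=q$, and $f$ has the following properties.
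\begin{itemize}
\item It is $1$-Lipschitz and surjective. It is proper, since each point lies on finitely many of the paths.
\item It is coarsely light. Outside a finite initial part of $X$ depending on $r$, an $r$-component of $F_R(y)$ lies in one interval. As $f$ is injective on that interval, the component has at most $(2R+1)^q$ points.
\item $\rise(f)=0$. Indeed, if $\asdim(B)>0$, then some $N(B,R)$ contains arbitrarily long simple paths. A simple path has at most $(2\ell+1)^q$ vertices of norm less than $\ell$, so for every $\ell$ the set $N(B,R)$ contains one of our paths of length $\ell$. Thus $f^{-1}(N(B,R))$ contains arbitrarily long intervals, and $\asdim_f(B)>0$.
\end{itemize}
Hence $\asdim(Y)>\asdim(X)+\rise(f)$.
\end{Example}

The fibers of this map have unbounded size. Coarsely finite-to-$1$ maps lie between the maps of Theorem \ref{Main} and those of Example \ref{ExLight}, and for them the induction in Proposition \ref{Cut} need not terminate. We leave this case open.

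\begin{Question}
Does $\asdim(Y)\leq\asdim(X)+\rise(f)$ hold for every coarse, coarsely finite-to-$1$ map $f\colon X\to Y$?
\end{Question}

\end{document}
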